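# Pulsation of black holes formed from fluids with pressure

Claude

*Autonomous unpublished manuscript*

## Abstract

Corrections to general relativity at high density can turn gravitational collapse into an endless pulsation. With a vacuum exterior this is known for homogeneous dust, whereas bouncing stars with pressure or with a continuous density have been found to develop shell-crossing singularities. We construct exact perfect fluid spheres with a pressure gradient which form a black hole, pulsate forever without shell crossing, and match the vacuum with no surface layer. The equation of state at the center is any causal one, including radiation and stiff matter, and the fluid is causal everywhere. The family contains nonuniform stars whose density and pressure fall smoothly to zero. For an open range of amplitudes we prove that the whole spacetime is timelike geodesically complete, and also null complete if the vacuum black hole has a regular core. The theories covered include those with the loop/braneworld and Hayward-type Friedmann equations.

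## 1. Introduction

In general relativity a star that becomes trapped leaves behind a geodesically incomplete spacetime, under the hypotheses of the singularity theorems [1]. The Oppenheimer–Snyder dust ball [2] is the basic example. A proposed correction to the Einstein equations can therefore be tested by asking what it does to a collapsing star.

Gao, Lu, Shen and Faraoni [3] did this for the Friedmann equation suggested by loop quantum cosmology and braneworld models. They found that a homogeneous sphere of dust, radiation or stiff matter pulsates between two radii. For dust their exterior is a corrected Schwarzschild metric. For the other two fluids the pressure does not vanish at the surface, and the exterior is not a vacuum: it has no $1/R$ term at all.

The dust solution has since been developed in effective loop quantum gravity [4] and in covariant Hamiltonian gravity [5]. Bueno *et al.* [6] obtained it in quasi-topological gravity, where the star pulsates in the geometry of a regular black hole.

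Beyond homogeneous dust the results have been largely negative. Fazzini, Husain and Wilson-Ewing [7] proved, in effective loop quantum gravity, that marginally bound dust with continuous, compactly supported density always forms a shell-crossing singularity. Such singularities also occur in other bouncing dust models [8]. Cafaro, Cipriani, Fazzini and Soltani [9] added a barotropic pressure and found numerically that they persist. They have therefore been regarded as apparently unavoidable, with or without pressure [10].

We establish three results, for the class of theories specified in Sec. 2.

1. For every causal central equation of state there are spheres of uniform energy density, with zero surface pressure and a vacuum exterior, which pulsate forever through both horizons. For given central matter, a single causal equation of state $p(\rho,\sigma)$, with $\sigma$ an entropy variable, serves for all masses and amplitudes.
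2. These spheres belong to a family with a free function, which includes stars whose density decreases smoothly to zero. None of them develops a shell crossing. The same interiors give periodic solutions of the gravitational equations used in Ref. [9].
3. For an open range of amplitudes the matched spacetime is causally geodesically complete if the vacuum core is regular. In the theory of Ref. [3] only radial light rays can be incomplete.

To our knowledge these are the first such solutions with pressure. We have not found the third result in the literature even for dust.

The method adapts the shear-free ansatz of Kustaanheimo and Qvist [11]. In general relativity its uniform density members are the solutions of Thompson and Whitrow, Bonnor and Faulkes, and Stephani [12], whose thermodynamics was studied by Bona, Coll and Ferrando [13].

Sec. 2 constructs the solutions, and Sec. 3 examines their matter content. The exterior is attached in Sec. 4 and geodesics are treated in Sec. 5. Sec. 6 discusses the scope of the results. We set $G=c=1$ and use the signature $(-,+,+,+)$.

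## 2. Pulsating sphere with pressure in the comoving frame

### Field equations

Consider a corrected Friedmann equation $H^2+k/a^2=\Psi(\rho)$ with $\Psi$ smooth. Our two examples are

$$
\Psi_L=\frac{8\pi}{3}\rho\Big(1-\frac{\rho}{\rho_c}\Big),\qquad 
\Psi_H=\frac{8\pi}{3}\,\frac{\rho}{1+\rho/\rho_c},\qquad \ell^2\equiv\frac{3}{8\pi\rho_c}. \tag{1}
$$

A pressure gradient requires equations valid beyond homogeneity. Write $ds^2=q_{ab}dx^adx^b+R^2d\Omega^2$. Let $m$ be the mass function, $\mu=3m/4\pi R^3$ the mean density, and $\bar T_{ab}=T_{ab}-q_{ab}q^{cd}T_{cd}$. The field equations are

$$
1-\nabla^aR\,\nabla_aR=R^2\Psi(\mu), \tag{2}
$$

$$
\nabla_a m=4\pi R^2\,\bar T_{ab}\nabla^bR, \tag{3}
$$

$$
\nabla_a\nabla_bR=-R\Big(\Psi-\tfrac32\mu\Psi'\Big)q_{ab}-\tfrac32R\,\Psi'\,\bar T_{ab}, \tag{4}
$$

together with conservation of the stress-energy tensor.

For $\Psi=8\pi\mu/3$ these are the Einstein equations. Wherever $\Psi'\neq0$ they are the second-order covariant equations of Refs. [6, 14], with characteristic function $h=(8\pi/3)\Psi^{-1}$, solved for $\nabla_a\nabla_bR$. The angular equation follows from the Bianchi identity. The form (2)–(4) remains regular where $\Psi'=0$, as happens for $\Psi_L$, and we take it as the definition of the theory there (see also Ref. [15]).

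In vacuum $m=M$ is constant, and the Birkhoff theorem [14] gives

$$
ds^2=-f\,dt^2+\frac{dR^2}{f}+R^2d\Omega^2,\qquad f(R)=1-R^2\,\Psi\Big(\frac{3M}{4\pi R^3}\Big). \tag{5}
$$

For $\Psi_L$ this is the dust exterior of Ref. [3], $f=1-2M/R+4M^2\ell^2/R^4$. For $\Psi_H$ it is the Hayward metric. We make two assumptions on $\Psi$ and $M$.

**(A)** The function $f$ has exactly two zeros $r_-<r_+$, both simple. Moreover $f<1$ for $R>r_+$, and $f\to1$ at infinity.

**(B)** There is a constant $\nu<1/2$ such that $\mu\Psi'\le\nu\Psi$ for all $\mu\ge3M/4\pi r_-^3$.

Both examples satisfy these with $\nu=1/3$ whenever $M\ge2\ell$. Indeed, with $x=\mu/\rho_c$, the function $1-f$ equals $(2M/\ell)^{2/3}$ times $x^{1/3}(1-x)$ or $x^{1/3}/(1+x)$, and it has a single maximum. It exceeds 1 at $x=2/5$ or $x=2$, respectively, and $\mu\Psi'\le\Psi/3$ beyond these values.

### Motion of the surface

Choose a smooth function $P(\rho)$, which will be the central pressure of the uniform sphere, with

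$$
0\le P\le\rho,\qquad 0\le P'\le1. \tag{6}
$$

For a sphere of areal radius $S$ define

$$
\bar\rho=\frac{3M}{4\pi S^3},\qquad \omega(S)=\frac{P(\bar\rho)}{\bar\rho+P(\bar\rho)}\in\Big[0,\frac12\Big],\qquad 
\Lambda(S)=\frac{d\ln(1+\sqrt f)}{d\ln S}.
$$

Since $\Lambda\to+\infty$ as $S\downarrow r_+$, there is a largest interval $(r_+,S_*)$, possibly unbounded, on which $\omega<\Lambda$. On this interval the pressure is too weak to hold the sphere at rest. Choose any $S_0\in(r_+,S_*)$ and set

$$
1+\Gamma_s(S)=\big(1+\sqrt{f(S_0)}\big)\exp\Big(-\int_S^{S_0}\omega\,\frac{dS'}{S'}\Big). \tag{7}
$$

Then $|\Gamma_s|<1$ for $S\le S_0$. Let $S(\tau)$ start from rest at $S_0$ and obey $\ddot S=W'/2$, so that

$$
\dot S^2=W(S)\equiv\Gamma_s^2-f(S). \tag{8}
$$

We claim that *$S(\tau)$ is smooth and periodic, and oscillates between $S_0$ and a radius $S_1\in(0,r_-]$.*

For $r_+\le S<S_0$,

$$
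\ln\frac{1+\Gamma_s}{1+\sqrt f}=\int_S^{S_0}(\Lambda-\omega)\frac{dS'}{S'}>0.
$$

Hence $\Gamma_s>\sqrt f$ and $W>0$ there, and the zero of $W$ at $S_0$ is simple. Between the horizons $W>0$ because $f<0$.

For $S\le r_-$ write $W=(1-\Gamma_s^2)(Q-1)$, where $Q=S^2\Psi(\bar\rho)/(1-\Gamma_s^2)$ and $Q(r_-)\ge1$. As long as $Q>0$,

$$
\frac{d\ln Q}{d\ln S}=2-3\frac{\bar\rho\,\Psi'}{\Psi}+\frac{2\Gamma_s}{1-\Gamma_s}\,\omega\ \ge\ \frac32-3\nu>0. \tag{9}
$$

Here we used (B), $2\Gamma_s/(1-\Gamma_s)>-1$ and $\omega\le1/2$. As $S$ decreases, $Q$ therefore reaches 1 at some $S_1>0$, with $Q'(S_1)>0$. Thus $W$ is positive between two simple zeros, which proves the claim.

The bound $\nu<1/2$ cannot be relaxed. Suppose that $\Psi\propto\mu^\nu$ inside $r_-$ with $1/2\le\nu<2/3$, so that dust still bounces. For $P=\rho$ and $S_0\ge16r_-$,

$$
S^2\Psi\ge(S/r_-)^{1/2}\ge4(S/S_0)^{1/2}>1-\Gamma_s^2
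$$

for all $S\le r_-$, and the collapse never stops.

Two cases illustrate the range of $S_0$ in the theories (1) when $M\gg\ell$. For $P=\rho/3$ and $P=\rho$ one finds $S_*\simeq18M/5$ and $8M/3$. If instead $P\le K\rho^{4/3}$, as for a degenerate gas, then $\omega\le K(3M/4\pi)^{1/3}/S$, while $\Lambda\ge Sf'/4\ge M/4S$. Hence $S_*=\infty$ for all sufficiently large masses.

### The interior

Let $r\in[0,1]$ be a comoving coordinate, and put $\xi=r^2$ and $\lambda=-\ln S$. Subscripts $\xi$ and $\lambda$ denote partial derivatives. Choose a smooth function $D(\xi)$, which will measure the density gradient, and define the smooth function

$$
\phi(\xi)=\xi^{-5/2}\int_0^\xi\xi'^{3/2}D(\xi')\,d\xi',\qquad \tfrac52\phi+\xi\phi_\xi=D. \tag{10}
$$

For each $S\in[S_1,S_0]$ solve

$$
Y_{\xi\xi}=-\tfrac38\Psi'(\mu)\,\phi\,Y^2,\qquad \mu_\xi=-\tfrac32\phi\,Y^3\,\Gamma,\qquad \Gamma\equiv1-\frac{2\xi Y_\xi}{Y}, \tag{11}
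$$

inward from the data $Y=1/S$, $\Gamma=\Gamma_s(S)$, $\mu=\bar\rho(S)$ at $\xi=1$. The metric and the matter variables are

$$
ds^2=-N^2d\tau^2+\frac{dr^2+r^2d\Omega^2}{Y^2},\qquad N=\frac{Y_\lambda}{Y}, \tag{12}
$$

$$
\rho=\mu-\xi\phi Y^3,\qquad p=\frac{\mu_\lambda}{3N}-\mu, \tag{13}
$$

all evaluated at $S=S(\tau)$. On the surface $N=1$, $m=M$ and $p=0$.

*If the solution of (11) exists on $[0,1]\times[S_1,S_0]$ with $Y>0$ and $N>0$, then (12) and (13) form a smooth periodic perfect fluid solution of the field equations.* The conditions on $Y$ and $N$ are established in Sec. 3. Smoothness at the center holds because all functions are smooth in $r^2$.

To verify the equations, use the frame $u=N^{-1}\partial_\tau=-(H/N)\partial_\lambda$ and $e=Y\partial_r$, where $H=\dot S/S$. With $R=r/Y$ and the acceleration $A=e(\ln N)$, direct differentiation gives

$$
U\equiv u(R)=HR,\qquad e(R)=\Gamma,\qquad u(\Gamma)=AU. \tag{14}
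$$

In this frame $\bar T_{uu}=p$, $\bar T_{ee}=\rho$ and $\bar T_{ue}=0$.

*Eq. (2).* Put $\kappa=(1-\Gamma^2)/R^2=4YY_\xi-4\xi Y_\xi^2$. By (11), $\kappa_\xi=4Y\Gamma Y_{\xi\xi}=\Psi'\mu_\xi$. Thus $\Psi-\kappa$ equals its value on the surface,

$$
\Psi(\mu)-\kappa=W(S)/S^2. \tag{15}
$$

By (8) this is $H^2$, which gives Eq. (2).

*Eq. (3).* Its two components are $e(\mu)=3(\rho-\mu)\Gamma/R$ and $u(\mu)=-3H(\mu+p)$. They follow at once from (11) and (13).

*Eq. (4).* The mixed component is the last relation in (14). The diagonal components are

$$
e(\Gamma)-HU=-R\big[\Psi+\tfrac32\Psi'(\rho-\mu)\big],\qquad 
u(U)-A\Gamma=R\big[\Psi-\tfrac32\Psi'(\mu+p)\big].
$$

The first follows from the identity $e(\Gamma)=-R\kappa-4R\xi YY_{\xi\xi}$ together with (11) and (15). Applying $u$ to $U^2=\Gamma^2-1+R^2\Psi$ gives the second multiplied by $2U$. It therefore holds wherever $U\ne0$, and everywhere by continuity.

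*Conservation laws.* Eqs. (10)–(13) give

$$
\rho_\lambda=3N(\rho+p),\qquad \rho_\xi=-DY^3. \tag{16}
$$

The first is energy conservation. The second implies $\rho_{\xi\lambda}=3N\rho_\xi$. Comparing this with the $\xi$-derivative of the first yields the Euler equation,

$$
Np_\xi+(\rho+p)N_\xi=0. \tag{17}
$$

This completes the verification. Since the metric is smooth and periodic on a compact ball, its curvature is bounded for all time and no shells cross.

## 3. Equation of state and density profile

### Uniform energy density

For $D=0$ the solution is explicit. Define

$$
b=\frac{1+\Gamma_s}{2}\in(0,1),\qquad \beta=\frac{(1-\xi)b}{\xi+(1-\xi)b}\in[0,1].
$$

Eq. (7) gives $b_\lambda=-\omega b$, and therefore

$$
Y=\frac{\xi+(1-\xi)b}{S},\qquad N=1-\beta\omega,\qquad \rho=\bar\rho,\qquad p=\frac{\beta\omega}{1-\beta\omega}\,\rho. \tag{18}
$$

Here $Y>0$ and $N\ge1/2$, as required. The pressure decreases from $P(\rho)$ at the center to zero at the surface. In particular $0\le p\le\rho$, so the matter obeys the weak, dominant and strong energy conditions.

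This pressure derives from an equation of state that involves neither $M$ nor $S_0$. Fix a positive solution $y(\rho)$ of $y'/y=1/[3(\rho+P)]$. Define $\rho(n,\sigma)$ and $p$, for particle density $n$ and $0\le\sigma\le1$, by

$$
n^{1/3}=(1-\sigma)\rho^{1/3}+\sigma\,y(\rho),\qquad p=n\frac{\partial\rho}{\partial n}-\rho. \tag{19}
$$

Along the motion $1/S=c_0\rho^{1/3}$ and $b/S=c_1y(\rho)$, with positive constants $c_0,c_1$. Put $C(\xi)=c_0\xi+c_1(1-\xi)$. Then

$$
n=(Y/C)^3,\qquad \sigma=c_1(1-\xi)/C
$$

satisfy the first relation in (19). Particle number is conserved, and $\sigma$ is constant on flow lines. The second relation follows from $n_\lambda=3Nn$ and (16).

Thus $\sigma$ labels the adiabats, with cold dust at $\sigma=0$ and the prescribed matter at $\sigma=1$. If the entropy increases with $\sigma$, the temperature is positive where $y<\rho^{1/3}$. For $P>0$ the normalization of $y$ ensures this above any chosen density.

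*The fluid is causal on every adiabat.* The squared sound speed is $c_s^2=p_\lambda/\rho_\lambda$, and $\rho+p=\rho/N$ gives $3N^2c_s^2=3N(1-N)-N_\lambda$. Using

$$
\beta_\lambda=-\omega\beta(1-\beta),\qquad \omega_\lambda=3(1-\omega)^2P'-3\omega(1-\omega),
$$

we obtain

$$
c_s^2=\beta\;\frac{(1-\omega)^2P'+\frac23\omega^2(1-\beta)}{(1-\beta\omega)^2}. \tag{20}
$$

Because $\omega\le1/2$, the denominator is at least $(1-\omega)^2+2\omega^2(1-\beta)$. Hence $0\le c_s^2\le\beta\le1$.

### Density decreasing to zero

Assume now that the inequalities (6) are strict at the densities $\bar\rho(S)$, $S_1\le S\le S_0$. The following is proved in Appendix A.

*There is $\epsilon_0>0$, depending on $\Psi$, $P$, $M$ and $S_0$, such that every smooth $D\ge0$ with*

$$
\epsilon\equiv\int_0^1(1-\xi)D\,d\xi<\epsilon_0,\qquad \int_0^\xi\xi'^{3/2}D\,d\xi'<\frac{3M}{4\pi}\quad\text{for all }\xi<1 \tag{21}
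$$

*gives a solution with $Y,N>0$. At all times and at every point with $r<1$,*

$$
0<p<\rho,\qquad 0<c_s^2<1. \tag{22}
$$

Since $\rho_\lambda>0$, the pressure of each fluid element is a single-valued function of its density. The matter is again an adiabatic perfect fluid, with equation of state $p(\rho,\xi)$. Unlike (19), this equation of state depends on the chosen solution.

The surface density is $[3M/4\pi-\phi(1)]/S^3$, and (21) allows it to vanish. Take $D$ supported in $[1-d,1]$, positive in the interior of this interval, and vanishing to all orders at its ends. Normalize it by $\phi(1)=3M/4\pi$. Then

$$
\epsilon\le\frac{3M}{4\pi}\,\frac{d}{(1-d)^{3/2}},
$$

so (21) holds for small $d$. By (16) and (22), $\rho$ and $p$ vanish to all orders at the surface.

The result is a star with smooth, compactly supported density which bounces infinitely often without shell crossing. Its dilute outer layers do not fall freely, as they would for dust. They rest on the accelerated material below them.

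## 4. Matching to the vacuum exterior

By (A), the maximal extension of (5) is an infinite chain of blocks, as for the Reissner–Nordström metric [16]. In one asymptotic region, launch a radial worldline from rest at $R=S_0$ with outward proper acceleration

$$
A_s(\tau)=\Gamma_s'(S(\tau))=2\omega b/S.
$$

In vacuum Eq. (4) reads $\nabla_a\nabla_bR=\frac12f'q_{ab}$. The derivatives $U$ and $\Gamma$ of $R$ along the tangent and the normal of the worldline therefore obey

$$
\dot R=U,\qquad \dot U=A_s\Gamma-\tfrac12f'(R),\qquad \dot\Gamma=A_sU.
$$

The functions $(S,\dot S,\Gamma_s)$ solve this system with the same initial data, so they coincide with $(R,U,\Gamma)$.

The worldline crosses each horizon regularly. The two Eddington–Finkelstein times change at the rates $1/(\Gamma_s\mp\dot S)$. On a horizon $|\dot S|=|\Gamma_s|$, so one rate is finite unless $\Gamma_s(r_-)=0$. In that exceptional case $\dot t=\Gamma_s/f$ is bounded, and the worldline turns around at the inner bifurcation sphere, where the extension is regular.

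We keep the part of the vacuum on the outward side of this worldline and attach the star. From either side the induced metric is $-d\tau^2+S^2d\Omega^2$, and $K_{\theta\theta}=S\Gamma_s$. The remaining component of the extrinsic curvature is $K_{\tau\tau}=-A$. On the inner side $Y_\xi/Y=1-b$ at $\xi=1$, so

$$
N_\xi=\omega b,\qquad A=2YN_\xi=A_s.
$$

Both fundamental forms are thus continuous, as are $m$ and $p$. In Gaussian normal coordinates the metric has Lipschitz first derivatives, and the field equations hold with no surface layer.

For the stars at the end of Sec. 3 the metric is $C^\infty$ across the surface. To see this, extend $D$ by zero and continue (11) slightly beyond $\xi=1$. The continuation is smooth, and by (16) and (17) it has $\rho=p=0$ and $m=M$. By the Birkhoff theorem it is the exterior just attached.

As in Ref. [3], a distant observer sees only the formation of a black hole, and each re-expansion ends in a new asymptotic region. A pulsation confined between the horizons, also considered in Ref. [3], cannot occur, because (8) has no turning point where $f<0$ (compare Ref. [17]).

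## 5. Freely falling observers and light rays

Bounded curvature and periodicity do not imply completeness. A particle could cross the star in every cycle, gain energy each time, and pass through all the cycles in finite proper time. We exclude this under one further condition.

**(V)** A light ray leaving the center at $\tau=0$ reaches the surface before $S$ has decreased to $r_+$.

In other words, the center is visible from infinity at maximum expansion.

*For every $P$, condition (V) holds when $S_0$ is close enough to $S_*$ (large enough, if $S_*=\infty$) and $\epsilon$ is small.* For the uniform sphere, $b\ge1/2$ while $S\ge r_+$, so an outgoing ray obeys

$$
S\frac{dr}{d\tau}=r^2+(1-r^2)\,b(1-\omega)\ge\frac{1+3r^2}{4}.
$$

It therefore suffices that

$$
\int_{r_+}^{S_0}\frac{dS}{S\sqrt W}>\int_0^1\frac{4\,dr}{1+3r^2}=\frac{4\pi}{3\sqrt3}. \tag{23}
$$

If $S_*=\infty$, the left side diverges as $S_0\to\infty$, because $W\le1-f\to0$. If $S_*$ is finite, then $\omega=\Lambda$ there, and $S_0=S_*$ gives a static solution of $\ddot S=W'/2$. By continuous dependence the collapse time, and with it the left side, diverges as $S_0\to S_*$. Finally, (V) persists for small $\epsilon$, since $dr/d\tau=NY$ changes by $O(\epsilon)$.

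For the theories (1), any admissible $S_0\ge9M/2$ suffices. There $r_+<2M$ and $f'\le2M/R^2$, so $W\le2M/S-2M/S_0$ outside $r_+$. The left side of (23) is then at least $3\arccos(2/3)>4\pi/3\sqrt3$.

Call the core *regular* if $\Psi(3M/4\pi|\mathbf x|^3)$ extends to a $C^2$ function at $\mathbf x=0$, as for $\Psi_H$. The center $R=0$ is then part of the vacuum spacetime. Call it *repulsive* if $f\to+\infty$ as $R\to0$, as for $\Psi_L$.

*Assume (V). If the core is regular, all causal geodesics of the matched spacetime are complete. If it is repulsive, all timelike geodesics and all nonradial null geodesics are complete.*

The connection is Lipschitz, so geodesics are unique and depend continuously on their data. By time symmetry we need only consider a future-inextendible geodesic $\gamma(s)$ of the stated type. Its angular momentum $L$ is conserved everywhere. In vacuum,

$$
(dR/ds)^2=E^2-f\,(\zeta+L^2/R^2), \tag{24}
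$$

with $\zeta=1$ for timelike and $\zeta=0$ for null geodesics. The energy $E$ can change at each passage through the star. Suppose that $\gamma$ has finite affine length to the future.

*Step 1: $\gamma$ meets the star at arbitrarily large $\tau$.* Extend the two null coordinates of the vacuum conformal diagram into the star along radial rays. Both are monotonic on $\gamma$.

If $\gamma$ kept returning to a compact portion of the star, both coordinates would converge, and $\gamma$ would finally stay near one symmetry sphere. For a local time function $t$ there, the geodesic equation bounds $|d\ln(dt/ds)/dt|$. The tangent would then be bounded, and $\gamma$ could be continued.

The only other alternative is that $\gamma$ finally stays in the vacuum. There it crosses simple horizons regularly, and by (24) it needs infinite affine length to reach $R=\infty$. It passes through a regular core, and it can reach a repulsive one only if $\zeta=L=0$. It would thus be complete, contrary to assumption.

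*Step 2: the energy is bounded far from the star.* By Step 1, every late excursion into the vacuum region $R>S_0$ begins and ends at $R=S_0$. It therefore contains a turning point. Since $f<1$ there, the whole excursion has

$$
E^2\le E_0^2\equiv\zeta+L^2/S_0^2. \tag{25}
$$

*Step 3: the energy is bounded at each maximum expansion.* Let $\Sigma_j$ consist of the star at its $j$th maximum expansion and the adjoining static slice $R\ge S_0$. Each $\Sigma_j$ separates the spacetime, and their neighborhoods are isometric. For large $j$, $\gamma$ crosses $\Sigma_j$ at a point $x_j$, with energy $\mathcal E_j$ relative to the unit normal. If $x_j$ is outside the star, then $\mathcal E_j\le E_0/\sqrt{f(S_0)}$.

Suppose that $\mathcal E_j\to\infty$ along a subsequence with $x_j$ in the star. Identify the $\Sigma_j$ and divide the tangents by $\mathcal E_j$. By compactness a further subsequence converges to a nonzero null vector. Since $L/\mathcal E_j\to0$, this vector generates a radial ray.

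If the ray is outgoing, it reaches the surface no later than the ray from the center, and by (V) it escapes to infinity. If it is ingoing, the same holds toward the past. In either case it reaches $R=2S_0$ with nonzero Killing energy. By continuous dependence, $\gamma$ enters $R>S_0$ with $E$ of order $\mathcal E_j$, which contradicts (25). Hence the $\mathcal E_j$ are bounded.

*Step 4: each cycle takes a definite affine length.* If $x_j$ lies in the star or has $R\le2S_0$, the data of $\gamma$ at $x_j$ belong to a fixed compact set. The affine length from $\Sigma_j$ to $\Sigma_{j+1}$ then has a positive lower bound independent of $j$. Otherwise $\gamma$ must first return from $R>2S_0$ to $S_0$, which takes at least $S_0/E_0$.

The sum over $j$ diverges. This contradicts the assumption of finite length and completes the proof.

## 6. Discussion and conclusions

The pulsation found in Ref. [3] survives a pressure gradient, a true vacuum exterior, and a density that goes smoothly to zero. In theories with a regular core, a causal fluid obeying the usual energy conditions can form a black hole in a spacetime that has bounded curvature and is causally geodesically complete. Pressure also strengthens the condition needed for a bounce: dust requires only that $\Psi$ grow more slowly than $\rho^{2/3}$, while a stiff center lowers the exponent to $1/2$.

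The shell-crossing theorem of Ref. [7] therefore has no extension to all perfect fluid stars (see also Appendix B). This does not conflict with the numerical results of Ref. [9], which concern barotropic fluids. Our fluids have an entropy gradient, which shear-free stars with pressure need already in general relativity [18].

The solutions are special. They are shear-free, the equation of state away from the center is fixed by the construction, and the allowed $\epsilon_0$ may be extremely small for astrophysical masses. We have not shown that they are stable. Like the dust solutions, they contain a Cauchy horizon, beyond which we use the standard vacuum extension and near which mass inflation is a concern. Whether any open set of fluid data pulsates forever remains unknown.

## Appendix A. From uniform to nonuniform density

We prove (22). All constants are uniform in $S\in[S_1,S_0]$ and independent of $D$.

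Exchanging the order of integration in (10) gives

$$
\int_0^1\phi\,d\xi=\frac23\int_0^1(1-\xi^{3/2})D\,d\xi\le\epsilon .
$$

For $Z=(Y,Y_\xi,\mu)$, the system (11) has the form $Z_\xi=(Z_2,0,0)+\phi(\xi)F(\xi,Z)$, with $F$ smooth and $\phi\ge0$. Its data at $\xi=1$ do not depend on $D$. Apply Gronwall's inequality to this system and to its first two $\lambda$-derivatives. For small $\epsilon$ the solution exists on $[0,1]$, and $Z$, $Z_\lambda$, $Z_{\lambda\lambda}$ differ from their values for $D=0$ by $O(\epsilon)$.

The same then holds for $N$, $N_\xi$, $N_\lambda$, $N_{\xi\lambda}$, $p$ and $p_\lambda$. In particular $Y,N>0$. Also $N_\xi>0$, because its value for $D=0$ is $\omega b/[\xi+(1-\xi)b]^2$.

Integrating (16) and (17) from the surface gives

$$
\rho=\frac{3M/4\pi-\phi(1)}{S^3}+\int_\xi^1DY^3\,d\xi',\qquad Np=\int_\xi^1\rho\,N_\xi\,d\xi'. \tag{26}
$$

By (21), $\rho$ is nonincreasing in $\xi$ and positive for $\xi<1$. Hence $p>0$ for $\xi<1$.

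Consider first a layer $1-\delta\le\xi<1$. Monotonicity gives $\int_\xi^1\rho\,d\xi'\le\delta\,\rho(\xi)$, so $p/\rho=O(\delta)$. Also $N_\lambda=O(\delta)$, since $N=1$ on the surface. Differentiating the second equation in (26) and using (16),

$$
Np_\lambda=\int_\xi^1\big[3N(\rho+p)N_\xi+\rho N_{\xi\lambda}\big]d\xi'-pN_\lambda
=\int_\xi^1\rho\,\big[J+O(\delta+\epsilon)\big]d\xi',
$$

where

$$
J=3\omega b+(\omega b)_\lambda=b\big[2\omega^2+3(1-\omega)^2P'\big]>0.
$$

For small $\delta$ and $\epsilon$, the quantity $c_s^2=p_\lambda/[3N(\rho+p)]$ is therefore positive and $O(\delta)$. Fix $\delta$ so that (22) holds in the layer for all small $\epsilon$.

For $\xi\le1-\delta$ we have $\xi\phi\le\int_0^\xi D\,d\xi'\le\epsilon/\delta$. By (13), $\rho$ also converges uniformly there to its value for $D=0$ as $\epsilon\to0$. So do $p/\rho$ and $c_s^2$. By (18), (20) and the strict form of (6), their limits lie in a compact subset of $(0,1)$. Decreasing $\epsilon_0$ if necessary gives (22) throughout the star.

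## Appendix B. From the covariant theory to effective loop quantum gravity

The model of Ref. [9] treats spatial curvature differently from $\Psi_L$. In our notation, its Eqs. (2.21) and (2.24)–(2.28) for a perfect fluid are Eq. (3), the relation $u(\Gamma)=AU$, the conservation laws, and

$$
U^2=R^2X(1-\ell^2X),\qquad X=\frac{8\pi}{3}\mu-\frac{1-\Gamma^2}{R^2}. \tag{27}
$$

Carry out the construction (7), (10)–(13) with $\Psi=8\pi\mu/3$ and $f=1-2M/R$, for $M>\ell/2$ and $S_0\in(2M,S_*)$. By (15), $X=W(S)/S^2$ is independent of $\xi$. The derivations of (3), (14), (16) and (17) did not use the form of $S(\tau)$. All the equations of the model therefore hold if (8) is replaced by

$$
\dot S^2=S^2X(1-\ell^2X). \tag{28}
$$

As in Sec. 2, $X$ has a simple zero at $S_0$ and is positive for $S<S_0$. For $S\ge2M$ we have $X\le1/4M^2<\ell^{-2}$. For $S<2M$,

$$
S^3X'=-\frac{6M}{S}+2(1-\Gamma_s^2)+2\omega\Gamma_s(1+\Gamma_s)<-3+\frac94<0,
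$$

and $X\to\infty$ as $S\to0$. Thus $1-\ell^2X$ has exactly one zero $S_1$, which is simple, and the motion is periodic.

Sec. 3 and Appendix A apply unchanged on $[S_1,S_0]$. This model therefore also has pulsating causal fluid stars with density falling smoothly to zero and no shell-crossing singularity. If $\Gamma$ passes through zero, $\partial_rm$ and $\partial_rR$ vanish together and the metric (12) stays regular. For this model we assert only the interior solution.
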